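# A short proof of the Sheffield–Werner classification of conformal loop ensembles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *conformal loop ensemble* (CLE) is a random family $\Gamma$ of disjoint, non-nested simple loops in the unit disc $\mathbb D$ with the following properties. We call the closed region bounded by a loop an *island*.

* $\Gamma$ is nonempty with positive probability. It is locally finite: for each $\varepsilon>0$, only finitely many loops have diameter above $\varepsilon$.
* Its law is Möbius invariant, which defines it in every simply connected domain other than $\mathbb C$.
* *Restriction.* For a simply connected domain $U\subset\mathbb D$, let $U^*$ be $U$ minus the islands not contained in $U$. Given $U^*$, the loops in its components are independent copies of $\Gamma$.

As in [SW, Theorem 1.2], the loops are *of SLE$_\kappa$ type* if, in the half-plane $\mathbb H$ and for each $z\in\mathbb H$, the following two laws have the same weak limit (Hausdorff metric) as $\varepsilon\to0$:

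* the loop surrounding $z$, conditioned to meet $\{|w|\le\varepsilon\}$;
* SLE$_\kappa$ from $\varepsilon$ to $0$, conditioned to separate $z$ from $\infty$.

Put $c(\kappa)=(3\kappa-8)(6-\kappa)/2\kappa$. This maps $(8/3,4]$ bijectively onto $(0,1]$. Let $\Gamma_c$ be the family of outer boundaries of outermost clusters of the Brownian loop soup of intensity $c$.

**Theorem.**

1. For each $c\in(0,1]$, $\Gamma_c$ is a CLE.
2. Every CLE has the law of $\Gamma_c$ for some $c\in(0,1]$.
3. For $\kappa\in(8/3,4]$, the loops of $\Gamma_{c(\kappa)}$ are of SLE$_\kappa$ type, and of no other type.

Thus every CLE has SLE$_\kappa$-type loops for some $\kappa\in(8/3,4]$, and there is exactly one CLE for each such $\kappa$. This is the main theorem of Sheffield and Werner [SW, Theorem 1.1], together with their loop-soup description. I do not reprove two separate results of [SW]: the identification with branching SLE, and the uniqueness of the cluster when $c>1$.

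### Previous work

The only complete proof I know is that of [SW].

* Its uniqueness half constructs an infinite measure on pinned loops, bounds its scaling exponent, and pins a second point. It identifies the measure using Bessel excursions, and then rebuilds the CLE from a Poisson process of pinned loops.
* Its existence half follows a proposal of Werner [W1]. It uses fractal percolation, the uniqueness half, and a sprinkling argument with a new capacity to reach $c=1$.

Later work relates these ensembles to the Gaussian free field [Lu, MSW], but does not address the classification. Building on [SW], Werner and Wu [WW] showed that a restriction sample with CLE$_\kappa$ loops attached is bounded by an SLE$_\kappa(\rho)$. Cai and Gao [CG], also using [SW], reproved this by attaching Brownian loops one generation at a time. Xie [X] uses SLE curves as test sets in related uniqueness problems.

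### What is new

I reverse the logic of [WW] and [CG].

* **Existence** (§3) follows from a two-line Poisson identity and the SLE restriction formula. All $c\le1$ are treated at once, independently of uniqueness.
* **SLE** (§4) is found in the Werner–Wu curve, built from an *arbitrary* CLE. This needs one pinning and only probability measures.
* **Uniqueness** (§5) follows from the same Poisson identity, which turns the SLE restriction formula into a direct comparison with the loop soup.

The infinite pinned measure, exponent estimates, second pinning, excursion theory, Poissonian reconstruction, fractal percolation and sprinkling are no longer needed.

Several ideas are adapted from [SW]: exploration by conformally identical small sets, the shielding in Lemma 6, the approximation in Proposition 7, and the stopping-set argument in Proposition 3. No result of [SW], [WW], [CG] or [X] is used.

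## 2. Notation and standard facts

Let $a=-i$ and $b=i$. Let $I$ be the closed left half of $\partial\mathbb D$, and call the rest the *right arc*. A *chord* is a simple curve from $a$ to $b$ that otherwise lies in $\mathbb D$. For compact $E$, $\operatorname{Fill}(E)$ is the complement of the unbounded component of $\mathbb C\setminus E$.

A compact subset of $\overline{\mathbb D}$ is *attached* if each of its components meets $\partial\mathbb D$. A *right set* is an attached set disjoint from $I$. A *left set* is a connected attached set $B$ with $B\cap\partial\mathbb D=I$.

For a right set $A$, let $D(A)$ be the component of $\mathbb D\setminus A$ adjacent to $I$. Put $\Phi(A)=|\varphi'(a)\varphi'(b)|\in(0,1]$, where $\varphi:D(A)\to\mathbb D$ is conformal and fixes $a,b$. This number strictly decreases when $D(A)$ shrinks.

**(F1) Restriction measures** [LSW, §§4, 8]. For each $\alpha>0$ there is a random filled left set $K_\alpha$ with
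$$P(K_\alpha\cap A=\emptyset)=\Phi(A)^\alpha$$
for all right sets $A$. Such avoidance probabilities determine the law of a filled left set. Conditioned to miss $A$, $K_\alpha$ is a conformal copy of itself in $D(A)$. The set $K_1$ is the filling of $I$ together with a Brownian excursion from $a$ to $b$, and it is bounded by $I$ and a chord.

**(F2) Brownian loops** [LW, W2]. Call a filled Brownian loop a *blob*, and let $\mu$ be the loop measure viewed as a measure on blobs. We use the normalization in which the intensity is the central charge, that is, half the measure on oriented loops.

Blobs are closed Jordan regions. The restrictions of $\mu$ to simply connected domains are conformally invariant. In a bounded domain, the blobs of diameter at least $r>0$ have finite mass, and those surrounding a given point have infinite mass.

When Brownian motion first hits a compact set, it immediately surrounds the hitting point. Hence, for fixed compact $F$,

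$$\mu\text{-almost every blob that meets }F\text{ has an interior point in }F.\tag{1}$$

For attached sets $A,B$, let $\Lambda(A,B)$ be the mass of the blobs in $\mathbb D$ that meet both. For a given $c\in\mathbb R$, put
$$k(A,B)=\mathbf 1_{\{A\cap B=\emptyset\}}\,e^{c\Lambda(A,B)}.$$
Filling $A$ or $B$ does not change $k(A,B)$.

**(F3) The SLE restriction formula** [LSW, D]. Let $0<\kappa\le4$ and $\rho\ge\kappa/2-2$. Let $Q$ be the law of SLE$_\kappa(\rho)$ from $a$ to $b$, with force point immediately to the left of $a$. It is carried by chords [RS, MS]. Let $Q_A$ be the same law in $D(A)$. With $c=c(\kappa)$ and $\alpha=(\rho+2)(\rho+6-\kappa)/4\kappa>0$,

$$\Phi(A)^\alpha\,Q_A(d\gamma)=k(A,\gamma)\,Q(d\gamma).\tag{2}$$

This uses only stochastic calculus, as we recall. Work in $\mathbb H$, with Loewner maps $g_t$, driving function $W$ and force point $O$. Let $h_t$ be the normalized map removing $g_t(A)$. By [D, Lemma 1 and Theorem 1],
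$$M_t=h_t'(W_t)^{\frac{6-\kappa}{2\kappa}}\;h_t'(O_t)^{\frac{\rho(\rho+4-\kappa)}{4\kappa}}\Big(\frac{h_t(W_t)-h_t(O_t)}{W_t-O_t}\Big)^{\rho/\kappa}e^{c\Lambda(A,\gamma[0,t])}$$
is a local martingale with $M_0=\Phi(A)^\alpha$. By Girsanov's theorem, $M/M_0$ is the density of $Q_A$ with respect to $Q$ until $\gamma$ leaves $B(0,n)$ or comes within $1/n$ of $A$. On a chord missing $A$, $h_t'(W_t)\to1$ along these times [LSW, Lemma 6.2], and the next two bases lie between $h_t'(W_t)$ and $1$. This gives (2).

**(F4) Plane topology** [Ku, §§50, 61]. Let $E$ be the closure of a bounded connected open set. Suppose that, for every $d>0$, $E$ is a finite union of connected sets of diameter at most $d$. Then $E$ is locally connected and has no cut point. Consequently each component of $\mathbb C\setminus E$ is bounded by a Jordan curve.

**(F5) Kernel convergence** [P, Chapters 1–2]. Let $L\subset\overline{\mathbb D}$ be a closed Jordan region and $z_0\in L^\circ$. The simply connected domains between $L^\circ$ and $\mathbb D$ form a compact metrizable space under Carathéodory convergence. If $D_n\to D$, their Riemann maps $\varphi_n$ onto $\mathbb D$, normalized at $z_0$, converge locally uniformly.

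Beurling's estimate gives $\operatorname{diam}\varphi_n(E)\le C\sqrt{\operatorname{diam}E}$ for connected $E\subset D_n$, uniformly in $n$. So the convergence is uniform on $L$, with boundary values taken from $L^\circ$. It is also uniform along curves that lie in the domains except for their endpoints. We may therefore normalize at boundary points instead.

## 3. Existence

Fix $\kappa\in(8/3,4]$ and $c=c(\kappa)$. The *soup* is a Poisson process of blobs in $\mathbb D$ with intensity $c\mu$. A *chain* is a finite sequence of blobs, each meeting the next. A *cluster* is the union of a maximal family of blobs connected by chains. Every blob lies in a maximal blob, and two maximal blobs meet only if their boundaries do. So using blobs instead of loops does not change $\Gamma_c$.

For an attached set $A$, let $A_0=A$, and let $A_{n+1}$ be the union of $A$ and all blobs meeting $A_n$. Put $A_\infty=\bigcup_nA_n$. For finite $n$, $A_n$ is compact, and it is a right set if $A$ is.

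**Lemma 1.** Let $A,B$ be disjoint attached sets. Define $A_n'$ like $A_n$, using only the blobs that miss $B$. For $0\le n\le\infty$,
$$E\big[\mathbf 1_{\{A_{n+1}\cap B=\emptyset\}}e^{c\Lambda(A_n,B)}\big]=P\big(\Lambda(A_n',B)<\infty\big).$$

*Proof.* The set $A_{n+1}$ misses $B$ exactly when no blob meeting $B$ meets $A_n'$, and then $A_n=A_n'$. Given the blobs that miss $B$, this event has probability $e^{-c\Lambda(A_n',B)}$. ∎

**Lemma 2.** The following hold almost surely.

(a) For each compact $F\subset\mathbb D$, the union of the clusters meeting $F$ is relatively compact in $\mathbb D$. The same holds for the soup in any bounded simply connected domain.

(b) For each $d>0$ there is $r>0$ such that every chain of blobs of diameter less than $r$ has diameter at most $d$.

*Proof.* (a) For finite $n$, the right side in Lemma 1 is $1$. Hence $E\,k(A_n,B)\ge\mathbf 1_{\{A\cap B=\emptyset\}}$. Let $A$ be a right set, and integrate over $B=\gamma$, an SLE$_\kappa$. By (2) with $\rho=0$ and $h=(6-\kappa)/2\kappa$,
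$$E\,\Phi(A_n)^h\ \ge\ Q(\gamma\cap A=\emptyset).$$
Take $A=\{1-\delta\le|z|\le1,\ |\arg z|\le\pi/4\}$. Since $\gamma$ is a chord, the right side tends to $1$ as $\delta\to0$.

If a cluster meets both $A$ and $F$, then $\Phi(A_n)\le1-P(F\subset K_1)<1$ for all large $n$. So the probability of such a cluster tends to $0$ with $\delta$. Four rotations give the claim in $\mathbb D$, and conformal invariance gives it in other domains.

(b) Regard the soup as part of a soup in the plane. Cover $\overline{\mathbb D}$ by finitely many balls $B(z,d/4)$, and apply (a) to the soup in each $B(z,d/2)$. For some $r<d/4$, its clusters meeting $B(z,d/4)$ stay at distance more than $r$ from $\partial B(z,d/2)$. By induction along the chain, a chain of blobs of diameter less than $r$ that meets $B(z,d/4)$ stays in $B(z,d/2)$. ∎

**Proposition 3.** $\Gamma_c$ is a CLE.

*Proof.* *Local finiteness.* By Lemma 2(b), each cluster of diameter greater than $d$ contains one of the finitely many blobs of diameter at least $r$.

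*Simple boundaries.* By (1) and the Mecke formula, almost surely any two blobs that meet have overlapping interiors, and no blob meets the closure of a cluster other than its own. So the closure of a cluster $C$ is the closure of a connected open set. By Lemma 2(b), $C$ consists of finitely many blobs together with chains of diameter at most $d$ that meet them. It is therefore a finite union of connected sets of diameter at most $3d$, and (F4) applies to $\overline C$.

*A stopping set.* Fix a simply connected domain $U\subset\mathbb D$. Call a cluster *exterior* if it is not contained in $U$. Let $V$ be $U$ minus the closures of the exterior clusters. It is open, its components are simply connected, and it contains all the other clusters.

Let $W\subset U$ be a finite union of closed dyadic squares, and erase the blobs contained in $W$. If $W\subset V$ holds either before or after the erasure, then the erasure does not change the exterior clusters. So, given the exterior clusters and on $\{W\subset V\}$, the blobs in $W$ are still Poisson. Exhausting $V$ shows that, given the exterior clusters, the remaining blobs form a soup in $V$. By Lemma 2(a), each remaining cluster has its closure in $V$.

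*Disjointness.* Let $C\ne C'$ be clusters. If $C'$ lies in a bounded component $G$ of $\mathbb C\setminus\overline C$, then $\operatorname{Fill}(\overline{C'})\subset\overline G$, and $\overline G$ does not contain $C$. So, after exchanging names if necessary, $C'$ lies outside $\operatorname{Fill}(\overline C)$.

Some simple polygonal path $p$, from a fixed countable family, then joins $\partial\mathbb D$ to $C'$ and misses $\overline C$. The stopping-set argument with $U=\mathbb D\setminus p$ gives $\overline C\cap\overline{C'}=\emptyset$.

*The axioms.* The sets $\operatorname{Fill}(\overline C)$ thus form a locally finite family of closed Jordan regions in $\mathbb D$, any two disjoint or nested. The maximal ones are the islands of $\Gamma_c$. Conformal invariance comes from $\mu$. Finally, $U^*$ is $U$ minus the filled closures of the exterior clusters. It is a union of components of $V$, so restriction holds. ∎

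This proves part 1. Write $\hat A$ for the union of $A$ and the islands of $\Gamma_c$ that meet it.

**Proposition 4.** For every right set $A$ and left set $B$,
$$E\,k(\hat A,B)=E\,k(A,\hat B)=\mathbf 1_{\{A\cap B=\emptyset\}}.\tag{3}$$
If $\rho,\alpha,Q$ are as in (F3) and $K_\alpha$ is independent of $\Gamma_c$, then the right boundary of $\operatorname{Fill}(\hat K_\alpha)$ has law $Q$.

*Proof.* Assume $A\cap B=\emptyset$. Apply Lemma 2(a) in the components of $\mathbb D\setminus A$ and of $\mathbb D\setminus B$. It shows that a cluster whose closure meets $A$, or $B$, itself meets that set. With local finiteness, this gives three facts:

* $\overline{A_\infty}\subset\hat A\subset\operatorname{Fill}(\overline{A_\infty})$;
* $\overline{A_\infty}$ misses $B$ whenever $A_\infty$ does;
* $\overline{A'_\infty}$ misses $B$, so $\Lambda(A_\infty',B)<\infty$.

Taking closures does not change $\Lambda$, by (1). So Lemma 1 with $n=\infty$ says that $E\,k(\hat A,B)=1$. The other identity is symmetric.

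By (F1), (2) and (3),
$$P(\hat K_\alpha\cap A=\emptyset)=P(K_\alpha\cap\hat A=\emptyset)=E\,\Phi(\hat A)^\alpha=E\!\int k(\hat A,\gamma)\,Q(d\gamma)=Q(\gamma\cap A=\emptyset).$$
These probabilities determine the law. ∎

The second assertion is the theorem of [WW] for these values of $\rho$.

## 4. Every CLE produces an SLE

Now let $\Gamma$ be any CLE. Write $\tilde A$ for the union of $A$ and the islands of $\Gamma$ that meet it. Let $K=K_1$ be independent of $\Gamma$, and put $L=\operatorname{Fill}(\tilde K)$.

As in (1), every island that meets $K$ meets its interior. With local finiteness, this lets us apply (F4) to $\tilde K$. So $L$ is bounded by $I$ and a chord $\gamma$. Each island lies in $L$ or misses it.

For a right set $A$, the events $\{\gamma\cap A=\emptyset\}$ and $\{K\cap\tilde A=\emptyset\}$ coincide. Restriction for $\Gamma$ with $U=D(A)$, followed by (F1), gives the following.

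**(R)** *Given $D(\tilde A)$, the event $\{\gamma\cap A=\emptyset\}$ has probability $\Phi(\tilde A)$. Conditionally on this event as well, $K$ and the loops in $D(\tilde A)$ form a conformal copy of $(K,\Gamma)$, whose chord is $\gamma$.*

### 4.1 Pinning

A *path* will mean a continuous map $\eta:[0,1]\to\overline{\mathbb D}\setminus I$ with $\eta(0)\in\partial\mathbb D$. Let $T$ be the first time it meets $\gamma$.

On $\{T\le1\}$, remove from $\mathbb D$ the set $\eta[0,T]$ and the islands meeting $\eta[0,T)$. The removed set meets $L$ only at $\eta(T)$. Let $D^\eta$ be the remaining component that contains $L^\circ$. Let $\psi^\eta:D^\eta\to\mathbb D$ be the conformal map that fixes $a,b$ and sends $\eta(T)$, approached from $L^\circ$, to $1$.

Let $S_n$ be right sets that meet $\mathbb D$ and lie in deterministic balls shrinking to $1$. They may be random, but must be independent of $(K,\Gamma)$. Let $P_n$ be the law of $(K,\Gamma,S_n)$ given $\gamma\cap S_n\ne\emptyset$.

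**Proposition 5.** Suppose $P(T\le1)>0$. Using extra randomness, one can construct events $E_n$ and, on $E_n$, domains $D_n\supset L\cap\mathbb D$, conformal maps $\psi_n:D_n\to\mathbb D$ and sets $S_n'$, such that:

(i) given $E_n$, the triple $(\psi_n(K),\psi_n(\Gamma|_{D_n}),S_n')$ has law $P_n$;

(ii) $P(E_n\,\triangle\,\{T\le1\})\to0$, and in probability $D_n\to D^\eta$ and $\psi_n\to\psi^\eta$ uniformly on $L$.

In particular, **the law of $\psi^\eta(\gamma)$ given $T\le1$ does not depend on $\eta$.**

*Proof.* The last statement follows from (i) and (ii), since $P_n$ does not involve $\eta$.

*Coordinates.* Let $\Sigma=\mathbb R\times(0,\pi)$. For a simply connected $D\subset\mathbb D$ that agrees with $\mathbb D$ near $I$, let $f_D:\Sigma\to D$ be the conformal map taking the top line onto $I\setminus\{a,b\}$ and $i\pi$ to $-1$. Write $f=f_{\mathbb D}$, so that $f(0)=1$.

Choose $\varepsilon_n\to0$ such that $f^{-1}(S_n)$ lies in the triangle with vertices $\pm\varepsilon_n$ and $i\varepsilon_n$. The *roof* at $x\in\mathbb R$ is the $f_D$-image of the two upper sides of this triangle translated by $x$. By Cauchy–Schwarz, its length $\ell(x)$ satisfies
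$$\int_{\mathbb R}\ell(x)^2\,dx\le8\varepsilon_n\int_\Sigma|f_D'|^2\le8\pi\varepsilon_n.\tag{4}$$

*The exploration.* Fix a small $\delta=1/m$. Let $O_j$ be the open $\delta$-neighbourhood of $\eta[0,j\delta]$ in $\overline{\mathbb D}$. Start with $D=\mathbb D$ and run stages $j=0,\dots,m$ in order. In stage $j$, call $x$ *available* if its roof lies in $O_j$ and has length at most $\delta$. As long as the available set has positive Lebesgue measure, repeat these steps.

1. Choose an available $x$ at random, and take a fresh copy $S$ of $S_n$. The *probe* is $f_D(x+f^{-1}(S\cap\mathbb D))$.
2. If the probe meets $\gamma$, stop with *success*.
3. Otherwise remove the probe and the islands it meets. Replace $D$ by the remaining component adjacent to $I$.

By (R), before each probe the map $\psi=f(f_D^{-1}(\cdot)-x)$ sends the configuration in $D$ to a copy of $(K,\Gamma)$ independent of the past. So every probe succeeds with the same positive probability, and the exploration ends almost surely. Summing over the index of the successful probe gives (i), with $E_n$ the event of success and $D_n,\psi_n,S_n'$ the last values of $D,\psi,S$.

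To prove (ii), fix the sample. We let first $n\to\infty$ and then $\delta\to0$.

*Claim.* Suppose stage $j$ is completed along a sequence of $n$, and the domains $D^{(n)}$ at its end converge to $D$. Then $D$ misses $O_j$ and every island that meets $O_j$.

Suppose $D$ meets $O_j$. Since $O_j$ is connected and meets $\partial\mathbb D$, it contains a point $p\in\partial D$. Choose $r<\delta$ with $B(p,4r)\cap\overline{\mathbb D}\subset O_j$, and choose $v\in D\cap B(p,r)$. For large $n$, the point $v$ lies in $D^{(n)}$, within distance $r$ of its boundary. By Beurling's estimate, the harmonic measure from $v$ of $\partial D^{(n)}\cap B(v,2r)$ is bounded below.

By Harnack's inequality and $L^\circ\subset D^{(n)}$, the harmonic measure of $I$ from $v$ is also bounded below. This means that $f_{D^{(n)}}^{-1}(v)$ stays away from $\mathbb R$. Hence the set of $x$ whose roof has its left endpoint in $B(v,2r)$ has Lebesgue measure bounded below. By (4), for large $n$ a positive measure of these roofs have length less than $r$. They are available, which is a contradiction.

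Next, each island either lies in $D^{(n)}$ or misses it. If an island meets $D$, it lies in $D^{(n)}$ for large $n$, so its interior lies in $D$. It therefore misses the open set $O_j$. This proves the claim.

*The successful stage.* Let $J$ be the first $j$ for which $O_j$ meets $\gamma$. To meet a probe, $\gamma$ must meet its roof. So there is no success before stage $J$. Every limit domain contains $L^\circ$, which meets $O_J$. By the claim, success therefore occurs in stage $J$ for all large $n$.

If $\eta$ misses $\gamma$, then $J$ does not exist for small $\delta$, and there is no success. Otherwise $J\delta\to T$, and $O_J\cap\gamma$ shrinks to $\eta(T)$.

*The final domain.* Let $D^\delta$ be any subsequential limit of the final domains as $n\to\infty$. By the claim, it misses $O_{J-1}$ and the islands meeting $O_{J-1}$. So every limit of $D^\delta$ as $\delta\to0$ is contained in $D^\eta$.

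Conversely, let $A^\delta$ consist of $\overline{O_J}$ and the islands outside $L$ that meet it. Each removed island lies outside $L$, and either meets the corresponding roof or lies under it. By induction, all the domains of the exploration contain $D(A^\delta)$. By local finiteness, $D(A^\delta)$ contains any given compact subset of $D^\eta$ once $\delta$ is small. Hence $D^\delta\to D^\eta$.

Now let $\delta=\delta_n\to0$ slowly enough. Then $P(E_n\triangle\{T\le1\})\to0$. In probability, $D_n\to D^\eta$ and the last roof shrinks to $\eta(T)$. The map $\psi_n$ fixes $a,b$ and sends a point of $\gamma$ on that roof close to $1$. So (F5) gives (ii). ∎

### 4.2 The Markov property

On $\{T\le1\}$, define $t_\eta$ by $\gamma(t_\eta)=\eta(T)$. Let $\Omega^\eta$ be the component of $D^\eta\setminus\gamma[0,t_\eta]$ that contains $L^\circ$. Map it conformally onto $\mathbb H$, sending $I$ to $[-\infty,0]$ and $\gamma(t_\eta)$ to $1$. Let $Y^\eta$ be the image of the rest of $\gamma$.

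The curve $Y^\eta$ is a function of $\psi^\eta(\gamma)$. By Proposition 5, its law $\nu$ given $T\le1$ does not depend on $\eta$. So, for every path $\eta$ and every bounded measurable $G$ with $\int G\,d\nu=0$,
$$E[G(Y^\eta);\ \eta\cap\gamma\ne\emptyset]=0.\tag{5}$$

These definitions involve only $\eta[0,T]$. They therefore also apply to a simple crosscut $\eta$ of $\mathbb D$ from the right arc to $I\setminus\{a,b\}$. For such a crosscut, $T<1$ always.

**Lemma 6.** For such a crosscut, $Y^\eta$ has law $\nu$ and is independent of $\gamma[0,t_\eta]$.

*Proof.* Let $H$ be the open subarc of the right arc between $a$ and $\eta(0)$. Let $V$ be the Jordan domain bounded by $H$, $\eta[0,T]$ and $\gamma[0,t_\eta]$. It misses both $\gamma$ and $\Omega^\eta$.

Fix $s<1$ and a path $\beta$ that starts and ends on $H$ and misses $\eta[0,s]$. Let $\eta'$ follow $\beta$, then run along $H$ to $\eta(0)$, and then follow $\eta[0,s]$.

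If $\beta$ meets $\gamma$, then $Y^{\eta'}=Y^\beta$. Suppose instead that $\beta$ misses $\gamma$ and $T\le s$. Then $\beta\subset\overline V$, and each island meeting $\beta$ either lies in $V$ or meets $\eta[0,T)$. So $\Omega^{\eta'}=\Omega^\eta$ and $Y^{\eta'}=Y^\eta$. Subtracting (5) for $\beta$ from (5) for $\eta'$ gives
$$E[G(Y^\eta);\ T\le s,\ \beta\cap\gamma=\emptyset]=0.$$

The events $\{T\le s,\ \beta\cap\gamma=\emptyset\}$ are closed under intersection: take the smaller $s$ and join the two paths along $H$. For constant $\beta$ they increase to the whole space as $s\uparrow1$, and they determine $T$.

They also determine $V$. Indeed, a point of $\mathbb D$ lies in $V$ exactly when one of these events holds with $s$ rational and $\beta$ a polygonal path through that point, and countably many such paths suffice. Finally, $T$ and $V$ determine $\gamma[0,t_\eta]$. The $\pi$–$\lambda$ theorem completes the proof. ∎

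**Proposition 7.** The chord $\gamma$ is an SLE$_\kappa(\rho)$ with $0<\kappa\le4$ and $\rho\ge\kappa/2-2$.

*Proof.* Identify $(\mathbb D,a,b)$ with $(\mathbb H,0,\infty)$ and parametrize $\gamma$ by half-plane capacity. Its total capacity is infinite by scale invariance. Let $g_t$ be the Loewner maps and $W$ the driving function. Put $O_t=g_t(0^-)$ and $X=W-O$. Then $X$ is continuous, $X_0=0$, and for $t>0$ we have $X_t>0$ and $dO_t=-2\,dt/X_t$.

Let $\tau\in(0,\infty)$ be a stopping time for $\gamma$. We claim that
$$Y_\tau=\big(g_\tau(\gamma[\tau,\infty))-O_\tau\big)/X_\tau\quad\text{has law }\nu\text{ and is independent of }\gamma[0,\tau].\tag{6}$$

In $\mathbb D$, fix a countable dense list of polygonal crosscuts as in Lemma 6. Let $\eta_n$ be the first one that misses $\gamma[0,\tau]$ and lies within distance $1/n$ of it. On $\{\eta_n=\eta\}$ we have $\tau<t_\eta$. So this event, and $\gamma[0,\tau]$ on it, are determined by $\gamma[0,t_\eta]$. Summing Lemma 6 over $\eta$ shows that $Y^{\eta_n}$ has law $\nu$ and is independent of $\gamma[0,\tau]$.

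Since $\gamma$ is simple, $t_{\eta_n}\to\tau$. Each island outside $L$ is at positive distance from $\gamma$, so those meeting $\eta_n$ become uniformly small. Hence $\Omega^{\eta_n}\to\mathbb D\setminus\gamma[0,\tau]$. By (F5), $Y^{\eta_n}\to Y_\tau$, which proves (6).

We finish with Schramm's argument [S1]. Fix $t_0>0$ and use the clock $u=\int_{t_0}^tX_s^{-2}\,ds$. It tends to infinity, because by (6) its increments between the times $\tau_0=t_0$, $\tau_{j+1}=\tau_j+X_{\tau_j}^2$ are i.i.d. and positive.

By (6), $\log X$ in this clock is continuous with stationary independent increments. So $d\log X=\sqrt\kappa\,dB_u+m\,du$, for constants $\kappa\ge0$ and $m$ determined by $\nu$. Since $\int X^2\,du=\int dt=\infty$, we have $m\ge0$. In the original time,
$$dX_t=\sqrt\kappa\,dB_t+\frac{\rho+2}{X_t}\,dt,\qquad\rho+2=m+\frac\kappa2 .$$
Letting $t_0\to0$ identifies $\gamma$ as SLE$_\kappa(\rho)$.

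The curve is not deterministic, since $K$ contains any given point of $\mathbb D$ with positive probability. So $\kappa>0$. After time $t_0$ its law is locally equivalent to that of SLE$_\kappa$. Since $\gamma$ is simple, $\kappa\le4$ [RS]. ∎

## 5. Uniqueness

Keep the CLE $\Gamma$ of §4. Let $Q$ be the law of its chord, and let $c=c(\kappa)\le1$ and $\alpha>0$ be as in (F3). By (R),
$$\mathbf 1_{\{\gamma\cap A=\emptyset\}}\,Q(d\gamma)=E\big[\Phi(\tilde A)\,Q_{\tilde A}(d\gamma)\big].$$
Substituting (2) gives, for each right set $A$,
$$E\big[\Phi(\tilde A)^{1-\alpha}\,k(\tilde A,\gamma)\big]=\mathbf 1_{\{A\cap\gamma=\emptyset\}}\qquad\text{for }Q\text{-almost every }\gamma.\tag{7}$$
Here $\gamma$ is fixed and the expectation is over $\Gamma$.

**Step 1: $\alpha\le1$ and $c>0$.** Take $A=[0,1]$. With positive probability, $\gamma$ lies within $1/n$ of $I$. Choose such chords $\gamma_n$ satisfying (7). Then $k(\tilde A,\gamma_n)\to1$, and Fatou's lemma gives $E\,\Phi(\tilde A)^{1-\alpha}\le1$. Hence $\alpha\le1$.

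If $c\le0$, then (2) and (R) give
$$\Phi(A)\le\Phi(A)^\alpha=\int k(A,\gamma)\,Q(d\gamma)\le Q(\gamma\cap A=\emptyset)=E\,\Phi(\tilde A).$$
But $\Phi(\tilde A)\le\Phi(A)$, with strict inequality when a loop surrounds $0$. That event has positive probability, by non-triviality and Möbius invariance. This contradiction shows that $c\in(0,1]$.

**Step 2: $D(\tilde A)$ and $D(\hat A)$ have the same law.** Take $\Gamma$, $\Gamma_c$ and $K_\alpha$ independent. By Proposition 4, we may substitute the right boundary of $\operatorname{Fill}(\hat K_\alpha)$ for $\gamma$ in (7). Now average over $\Gamma_c$, using (3). For almost every value $K$ of $K_\alpha$,
$$E\big[\Phi(\tilde A)^{1-\alpha}\,\mathbf 1_{\{\tilde A\cap K=\emptyset\}}\big]=P(A\cap\hat K=\emptyset)=P(\hat A\cap K=\emptyset).\tag{8}$$
Letting $K$ shrink to $I$ through such values gives $E\,\Phi(\tilde A)^{1-\alpha}=1$. So $\alpha=1$.

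Let $B$ be the union of $I$ and finitely many polygonal paths in $\mathbb D$ starting from $I$. With positive probability, the Brownian excursion stays within $1/n$ of $B$ and $K_1\supset B$. Choose such samples $K^{(n)}$ satisfying (8). A right set that meets $B$ meets every $K^{(n)}$. One that misses $B$ misses $K^{(n)}$ for large $n$. Hence
$$P(\tilde A\cap B=\emptyset)=P(\hat A\cap B=\emptyset).$$
These avoidance events form a $\pi$-system. They determine $D(\tilde A)$, which is the set of points joined to $I$ by a polygonal path missing $\tilde A$. This proves Step 2.

**Step 3: these laws determine the ensemble.** Fix distinct $z_1,\dots,z_m\in\mathbb D$ and $\delta>0$. Start with $D_0=\mathbb D$. While $D_j$ contains one of the points, do the following.

1. Take the first such point $z_i$ and a nearest point $p\in\partial D_j$, chosen by a fixed rule.
2. Let $A^j$ be the segment from $p$ towards $z_i$ of length $\min(\delta,|z_i-p|)$.
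3. Remove $A^j$ and the islands in $D_j$ that it meets. Let $D_{j+1}$ be the remaining component adjacent to the rest of $\partial D_j$.

Each step removes $z_i$ or reduces its distance to the boundary by at least $\delta$. So the procedure ends. A Riemann map sending the base of $A^j$ to $1$ turns $A^j$ into a right set. By restriction and Step 2, the sequence $(D_j)$ has the same law for $\Gamma$ as for $\Gamma_c$.

We claim that, for all small $\delta$, two of the points are removed at the same step if and only if they lie in the same island. One direction holds because each island lies in $D_j$ or misses it.

For the converse, let $F^j$ be the union of $A^j$ and all islands meeting it. The boundary of $D_j$ is locally connected, because $D_j$ is a complementary component of a continuum made of a circle, finitely many segments, and islands meeting them. So its Riemann map from $\mathbb D$ extends continuously. Every component discarded at step $j$ therefore has its boundary in $F^j$. Thus all points removed at step $j$ lie in $\operatorname{Fill}(F^j)$.

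Suppose two of the points are removed together along a sequence $\delta\to0$. Along a subsequence, the corresponding segments converge to a point $q$. Let $\Delta$ be the island containing $q$, or $\{q\}$ if there is none. By local finiteness and disjointness, the sets $F^j$ eventually lie in any neighbourhood of $\Delta$. Since $\mathbb C\setminus\Delta$ is connected, both points lie in $\Delta$. This proves the claim.

So the relation "lie in the same island", on a countable dense set, has the same law for $\Gamma$ and $\Gamma_c$. The islands are the closures of its classes with more than one point. This proves part 2. ∎

## 6. The loops are of SLE$_\kappa$ type

Let $\Gamma=\Gamma_{c(\kappa)}$. Apply Proposition 5 with $\eta$ the radius from $1$ to $0$ and with any sequence $(S_n)$ allowed there. Write $\psi=\psi^\eta$. The limits of random sets below hold in probability on $\{T\le1\}$.

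**The islands met by the last probe.** By (F2), each fixed point is almost surely interior to an island. By independence, so is the first point of $K$ on $\eta$, if there is one. Hence $\eta(T)\notin K$. So $\eta(T)$ lies on an island $\Delta$ that meets $K$, and $\tilde K$ coincides with $\Delta$ near $\eta(T)$.

The last probe meets $\gamma$ at points whose $\psi_n$-images tend to $1$. These points tend to $\eta(T)$, so the probe eventually meets $\Delta$. Any other island meeting the probe either lies under the last roof or meets it. In the second case the island is small, since the roof shrinks to $\eta(T)$. In both cases its $\psi_n$-image is small, using (F5). Thus, in the image configuration,
$$\psi_n(\Delta)\ \subset\ \widehat{S_n'}\ \subset\ \psi_n(\Delta)\cup B(1,o(1)).\tag{9}$$
Moreover $\psi_n\to\psi$ uniformly on $K\cup\Delta$, and $\psi(\Delta)$ is a closed Jordan region touching $\partial\mathbb D$ only at $1$.

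**The limit does not depend on $(S_n)$.** The sets $\partial K$ and $\partial\Delta$ have zero area, and $K\cap\Delta$ has nonempty interior. By Fubini's theorem, there is $z\in\mathbb D$ that lies in $\psi(K\cap\Delta)$ with positive probability, and almost surely lies on neither $\psi(\partial K)$ nor $\psi(\partial\Delta)$.

Consider the events
$$F_n=\{\text{the island containing }z\text{ meets }S_n\},\qquad F_n'=\{z\notin D(\hat S_n)\}.$$
Either event, together with $\{z\in K\}$, implies $\gamma\cap S_n\ne\emptyset$. Also, $K$ is independent of $(\Gamma,S_n)$. So conditioning $P_n$ on $F_n\cap\{z\in K\}$ gives the law of $(\Gamma,S_n)$ given $F_n$, and likewise for $F_n'$.

In the image configuration, (9) shows that the indicators of both intersections converge to that of $\{z\in\psi(K\cap\Delta)\}$. Let $\pi^z$ be the law of $\psi(\partial\Delta)$ given this event. We obtain the following.

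**(U)** *For every sequence $(S_n)$, the loop surrounding $z$ given $F_n$, and the closure of $\mathbb D\cap\partial D(\hat S_n)$ given $F_n'$, both converge in law to $\pi^z$.*

Möbius maps fixing $1$ extend (U) to every $z$. Transfer it to $\mathbb H$, with $1$ sent to $0$, and let $\varepsilon_n\to0$.

**Two choices of $S_n$.** First take the half-disc of radius $\varepsilon_n$. By (U), the loop surrounding $z$, conditioned to meet this half-disc, converges in law to $\pi^z$.

Next let $K^{(n)}$ be a restriction sample of exponent $(6-\kappa)/2\kappa$, with $[0,\varepsilon_n]$ in the role of $I$. By Proposition 4 with $\rho=0$, the outer boundary of $\widehat{K^{(n)}}$ in $\mathbb H$ is exactly an SLE$_\kappa$ from $\varepsilon_n$ to $0$. By Schramm's formula [S2], it separates $z$ from $\infty$ with probability of order $\varepsilon_n^{8/\kappa-1}$.

Put $r_n=1/\log(1/\varepsilon_n)$. By (F1), $K^{(n)}$ leaves $B(0,r_n)$ with probability $O(\varepsilon_n^2/r_n^2)$. This is negligible in comparison, because $8/\kappa-1<2$. Take for $S_n$ the set $K^{(n)}$ conditioned to stay in $B(0,r_n)$. Then (U) shows that the conditioned SLE$_\kappa$ also converges in law to $\pi^z$. So the loops are of SLE$_\kappa$ type.

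Finally, $\gamma$ is an SLE$_\kappa(\kappa-2)$ by Proposition 4, and $\partial\Delta$ coincides with $\gamma$ near $\eta(T)$. So a sample of $\pi^z$ has Hausdorff dimension $1+\kappa/8$ near its root [B]. The type therefore determines $\kappa$. This proves part 3 and completes the proof of the theorem. ∎

## References

[B] V. Beffara, *The dimension of the SLE curves*, Ann. Probab. 36 (2008).

[CG] G. Cai and Y. Gao, *Uniqueness of generalized conformal restriction measures and Malliavin–Kontsevich–Suhov measures for $c\in(0,1]$*, Ann. Probab. 54 (2026); arXiv:2502.05890.

[D] J. Dubédat, *SLE($\kappa,\rho$) martingales and duality*, Ann. Probab. 33 (2005); arXiv:math/0303128.

[Ku] K. Kuratowski, *Topology*, Vol. II, Academic Press, 1968.

[LSW] G. Lawler, O. Schramm and W. Werner, *Conformal restriction: the chordal case*, J. Amer. Math. Soc. 16 (2003).

[LW] G. Lawler and W. Werner, *The Brownian loop soup*, Probab. Theory Related Fields 128 (2004).

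[Lu] T. Lupu, *Convergence of the two-dimensional random walk loop-soup clusters to CLE*, arXiv:1502.06827.

[MS] J. Miller and S. Sheffield, *Imaginary geometry I: interacting SLEs*, Probab. Theory Related Fields 164 (2016).

[MSW] J. Miller, S. Sheffield and W. Werner, *CLE percolations*, Forum Math. Pi 5 (2017).

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[RS] S. Rohde and O. Schramm, *Basic properties of SLE*, Ann. of Math. 161 (2005).

[S1] O. Schramm, *Scaling limits of loop-erased random walks and uniform spanning trees*, Israel J. Math. 118 (2000).

[S2] O. Schramm, *A percolation formula*, Electron. Commun. Probab. 6 (2001).

[SW] S. Sheffield and W. Werner, *Conformal loop ensembles: the Markovian characterization and the loop-soup construction*, Ann. of Math. 176 (2012), 1827–1917; arXiv:1006.2374.

[W1] W. Werner, *SLEs as boundaries of clusters of Brownian loops*, C. R. Math. Acad. Sci. Paris 337 (2003).

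[W2] W. Werner, *The conformally invariant measure on self-avoiding loops*, J. Amer. Math. Soc. 21 (2008).

[WW] W. Werner and H. Wu, *From CLE($\kappa$) to SLE($\kappa,\rho$)'s*, Electron. J. Probab. 18 (2013); arXiv:1210.3264.

[X] Z. Xie, *Uniqueness of generalized conformal restriction measures*, arXiv:2611.13809.
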